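\documentclass[english,10pt]{amsart}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{remark}{\begin{lemma1}{\bf Remark.}\rm}{\end{lemma1}}
\newenvironment{definition}{\begin{lemma1}{\bf Definition.}}{\end{lemma1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Arg}{Arg}

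\title{Entanglement classes of three-qubit states with positive partial transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mixed states of three qubits fall into four nested classes: separable, biseparable, W and GHZ.
Ac\'in, Bru\ss, Lewenstein and Sanpera conjectured in 2001 that every state with positive partial
transposes belongs to the W class. We prove this conjecture, assuming only that one of the three
partial transposes is positive. We also show that the W class cannot be replaced by the biseparable
class, by constructing genuinely entangled three-qubit states all of whose partial transposes are positive.
\end{abstract}

\maketitle

\section{Introduction}

A state of two qubits is separable exactly when its partial transpose is positive \cite{HHH96}.
For three qubits this fails: there are entangled states that are {\em fully PPT}, i.e. all three
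partial transposes are positive \cite{BDM99}. One would like to know how entangled such a state can be.
A genuinely entangled pure state of three qubits is of W type or of GHZ type \cite{DVC00}, and by taking
convex hulls Ac\'in, Bru\ss, Lewenstein and Sanpera \cite{ABLS01} obtained a chain of compact convex sets
\[
\sS \subset \sB \subset \sW \subset \mathcal{GHZ},
\]
consisting of the separable states, the biseparable states, the W class and all states
(cf. Section \ref{sectionnotation}). They conjectured that every fully PPT state lies in $\sW$.
The bipartite counterpart of this conjecture, namely that PPT states of two qutrits have Schmidt number
at most two \cite{SBL01}, was proved by Yang, Leung and Tang \cite{YLT16}.
We prove the three-qubit conjecture under a weaker hypothesis:

\begin{theorem} \label{theoremW}
Let $\rho$ be a state of three qubits. If at least one of its three partial transposes is positive,
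then $\rho \in \sW$.
\end{theorem}

Equivalently, if the three-tangle \cite{CKW00} of a mixed state is non-zero, then none of its partial
transposes is positive. As in \cite{YLT16} the proof ends with a reduction to $\C^2 \otimes \C^3$,
but the reduction is obtained in a different way.
Every line in $\PP^7$ meets the quartic hypersurface of tensors that are not of GHZ type.
A Hermitian form separating a state from $\sW$ therefore has Lorentzian signature and defines a ball
disjoint from the quartic. Over this ball every tensor is a sum of two decomposable tensors, and their
factors define holomorphic maps to $\PP^1$. The main point (Proposition \ref{propositionomit}) is that none of
these maps is surjective. Two omitted values then give the centre of a projection onto $\C^2 \otimes \C^3$
under which the state stays entangled.

It remains to decide whether a fully PPT state can lie outside $\sB$, i.e. be genuinely entangled.
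This is known to happen in larger local dimensions \cite{PM07, HS14} and for four qubits \cite{TG09}.
For three qubits it cannot happen among permutation invariant states \cite{NMG13}.
Ha and Kye \cite{HK16} found genuinely entangled three-qubit states that are PPT for a chosen bipartition,
but Singh and Banik \cite{SB26} recently noted that no fully PPT example was known. We give one.
Write $P_\psi := \ket{\psi}\bra{\psi}$ and $\omega := e^{2\pi i/3}$, and set
\begin{align*}
g &:= \ket{000}+\ket{111}, \\
u_k &:= \ket{100}+\omega^k \ket{010}+\omega^{2k}\ket{001}, \\
v_k &:= \ket{011}+\omega^k \ket{101}+\omega^{2k}\ket{110}.
\end{align*}

\begin{theorem} \label{theoremGME}
a) The state
\[
\frac{1}{224}\left( 9P_{u_1}+9P_{v_1}+P_{u_2}+P_{v_2}+10P_g+72P_{\ket{000}}+72P_{\ket{111}} \right)
\]
has rank six, is fully PPT and is genuinely entangled.

b) For all $d_1,d_2,d_3 \geq 2$, the states on $\C^{d_1}\otimes\C^{d_2}\otimes\C^{d_3}$ that are fully PPT and
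genuinely entangled form a set with non-empty interior.
\end{theorem}

Together the two theorems say that $\sW$ is the smallest of the four classes containing all fully PPT states.
The proofs are independent of each other and use no numerical computation.

\section{Notation} \label{sectionnotation}

An operator is called positive if it is positive semidefinite, and a state is a positive operator of trace one.
Vectors are not assumed to be normalised. Hermitian forms are linear in the first variable, and we
abbreviate $H(v) := H(v,v)$. If $H$ is a Hermitian operator we use the same letter for the form
$H(v,u)=\bra{u}H\ket{v}$. We denote by $\Arg$ the principal value of the argument.

Let $A, B, C$ be three copies of $\C^2$. The partial transpose of an operator $\rho$ on $A \otimes B \otimes C$
with respect to $A$ is given by
\[
\bra{a b c}\rho^{T_A}\ket{a' b' c'} = \bra{a' b c}\rho\ket{a b' c'},
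\]
and $\rho^{T_B}$, $\rho^{T_C}$ are defined in the same way. A vector is a {\em biproduct} if it is decomposable
for one of the bipartitions $A|BC$, $B|AC$, $C|AB$. A state is {\em biseparable} if it is a sum of operators $P_\psi$
with $\psi$ a biproduct, where the bipartition may change from one term to the next. Otherwise it is
{\em genuinely entangled}. These definitions apply to arbitrary local dimensions.

Let $\psi \in A\otimes B\otimes C$. Contraction with $x \in A^*$ gives a $2\times 2$ matrix $\psi(x) \in B \otimes C$,
and we set
\[
f_A(x,\psi) := \det \psi(x).
\]
This polynomial has bidegree $(2,2)$, and for $x \neq 0$ the quadratic form $f_A(x,\cdot)$ has rank four.
Contracting with $B^*$ or $C^*$ we obtain $f_B$ and $f_C$. Cayley's hyperdeterminant $\Det \psi$ is the discriminant of
the binary form $f_A(\cdot,\psi)$. It is a quartic form in $\psi$.

Suppose that $\Det\psi \neq 0$. The two roots of $f_A(\cdot,\psi)$ give a basis of $A^*$, and in the dual basis $a_1, a_2$
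we have
\begin{equation} \label{normalform}
\psi = a_1\otimes b_1\otimes c_1 + a_2\otimes b_2\otimes c_2 .
\end{equation}
Since $f_A(x,\psi)=x(a_1)x(a_2)\det(b_1,b_2)\det(c_1,c_2)$ is not identically zero, the pairs $b_1,b_2$ and $c_1,c_2$
are bases. Conversely a tensor of this shape has $\Det\psi \neq 0$. These are the vectors of GHZ type.
All the other non-zero vectors are biproducts or of W type \cite{DVC00}, so the definition of \cite{ABLS01} reads as follows.

\begin{definition}
The W class $\sW$ is the set of states on $A\otimes B\otimes C$ that are sums of operators $P_\psi$ with $\Det\psi=0$.
\end{definition}

The set $\sW$ and the set $\sB$ of biseparable states are convex hulls of compact sets, hence compact.
The only deep external result needed for the two theorems is the following one.

\begin{theorem} \label{theoremhorodecki} \cite{Wor76, HHH96}
A positive operator on $\C^2\otimes\C^3$ with positive partial transpose is a sum of operators $P_\chi$ with
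$\chi$ decomposable.
\end{theorem}

\begin{definition} \label{definitionball}
Let $V$ be a complex vector space of dimension $n+1 \geq 2$, and let $\PP(V)$ be the space of lines in $V$.
A ball in $\PP(V)$ is a set
\[
\BB = \{ [v] \in \PP(V) \ | \ H(v) \geq 0 \},
\]
where $H$ is a Hermitian form with one positive and $n$ negative eigenvalues. A centre of $\BB$ is a vector $e$ with $H(e)=1$.
\end{definition}

Given a centre $e$, the form $\langle\cdot,\cdot\rangle := -H$ is a scalar product on the $H$-orthogonal complement $e^\perp$,
and $z \mapsto [e+z]$ identifies the closed unit ball of $e^\perp$ with $\BB$. In particular $\BB$ is compact and
contractible. We denote its interior by $\BB^\circ$.

\section{Roots of quadratic forms over a ball}

Throughout this section $\BB \subset \PP(V)$ is a ball defined by a Hermitian form $H$.
We first describe how a quadric can touch $\BB$ from the outside.

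\begin{lemma} \label{lemmacontact}
Let $q$ be a quadratic form of rank at least two on $V$, and let $S$ be the symmetric bilinear form with $S(v,v)=q(v)$.
Let $u \neq 0$ be a vector with $H(u)=q(u)=0$. Suppose that some neighbourhood of $[u]$ contains no zero of $q$
lying in $\BB^\circ$. Then
\[
S(u,\cdot) = \lambda_u H(\cdot,u)
\]
for some $\lambda_u \in \C^*$.
\end{lemma}

\begin{proof}
Let $u(\zeta)=u+\zeta v+O(\zeta^2)$ be a holomorphic arc in the cone $\{q=0\}$. By hypothesis
\[
H(u(\zeta)) = 2\,\mathrm{Re}\,(\zeta H(v,u)) + O(|\zeta|^2)
\]
is non-positive for all small $\zeta \in \C$, so $H(v,u)=0$.

Suppose that $S(u,\cdot)=0$. Then $u+\zeta v$ is such an arc for every $v$ with $q(v)=0$. Since $q$ has rank at least two
these vectors span $V$, so $H(\cdot,u)=0$. This is impossible because $H$ is non-degenerate.
Hence $S(u,\cdot)\neq 0$, the cone is smooth at $u$, and every $v \in \ker S(u,\cdot)$ is tangent to an arc in the cone.
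The two non-zero linear forms $S(u,\cdot)$ and $H(\cdot,u)$ thus have the same kernel.
\end{proof}

The next lemma is a form of the classical bound for the argument of a polynomial without zeros in a disc.

\begin{lemma} \label{lemmaargument}
Let $\Delta$ be a polynomial of degree at most four on $\C^n$ with no zero in the closed unit ball, and let $\theta$ be a
continuous determination of its argument on this ball. If $w,w'$ are unit vectors such that $\langle w,w'\rangle$ is real, then
\[
|\theta(w)-\theta(w')| < 2\pi .
\]
\end{lemma}

\begin{proof}
Set $m:=(w+w')/2$ and $d:=(w-w')/2$. The hypotheses give $\langle m,d\rangle=0$ and $|m|^2+|d|^2=1$, so $m+\zeta d$ lies in the
closed unit ball for $|\zeta|\leq 1$. Therefore
\[
\Delta(m+\zeta d) = \Delta(m)\prod_{j=1}^4 (1-\alpha_j\zeta) \qquad \mbox{with } |\alpha_j|<1 .
\]
Each factor $1-\alpha_j\zeta$ has positive real part for $|\zeta| \leq 1$, hence
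\[
\theta(w)-\theta(w') = \sum_{j=1}^4 \big( \Arg(1-\alpha_j)-\Arg(1+\alpha_j) \big).
\]
The $j$-th term lies in $(-\pi,\pi)$ and is an argument of $(1-\alpha_j)/(1+\alpha_j)$. This number has real part
$(1-|\alpha_j|^2)/|1+\alpha_j|^2>0$, so the term lies in $(-\pi/2,\pi/2)$.
\end{proof}

\begin{proposition} \label{propositionomit}
Let $f(x,v)$ be a polynomial of bidegree $(2,2)$ on $\C^2\times V$. Suppose that

a) for every $[v]\in\BB$ the binary form $f(\cdot,v)$ has non-zero discriminant;

b) for every $x\neq 0$ the quadratic form $f(x,\cdot)$ has rank at least two.

Let $r:\BB\rightarrow\PP^1$ be a continuous map such that $r([v])$ is a root of $f(\cdot,v)$ for all $[v] \in \BB$.
Then $r$ is not surjective.
\end{proposition}

\begin{proof}
We argue by contradiction and suppose that $r(\BB)=\PP^1$.

{\em Step 1. Reduction to the case where some value is taken only on the boundary.}
Choose a centre and identify $\BB$ with the closed unit ball. The discriminant does not vanish on a slightly larger open ball,
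so the roots form a trivial unramified double cover of it. Thus $r$ extends holomorphically to this open ball.
Being non-constant, the extension is an open map.

Denote by $\BB_R$ the closed concentric ball of radius $R$. By compactness there is a smallest $R \in (0,1]$ such that
$r(\BB_R)=\PP^1$. For $R'<R$ the sets $r(\BB_{R'}^\circ)$ form an increasing family of proper open subsets of the compact space $\PP^1$,
so their union $r(\BB_R^\circ)$ is a proper subset. Since $\BB_R$ is again a ball in the sense of Definition \ref{definitionball},
we may replace $\BB$ by $\BB_R$. After a linear change of the variable $x$ we then have an affine coordinate $t$ on $\PP^1$ such that
\begin{equation} \label{omitzero}
r(\BB)=\PP^1 \qquad \mbox{and} \qquad 0\notin r(\BB^\circ).
\end{equation}
So $F:=\{ [u] \in \BB \ | \ r([u])=0 \}$ is a non-empty compact subset of the boundary of $\BB$. Write
\[
f = q_0+q_1t+q_2t^2, \qquad \Delta := q_1^2-4q_0q_2,
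\]
where the $q_i$ are quadratic forms on $V$, and let $S$ be the symmetric bilinear form of $q_0$.

Let $[u]\in F$. Then $q_0(u)=0$, so $q_1(u)\neq 0$ by a). The identity
\begin{equation} \label{localroot}
q_0 = -r\,(q_1+q_2r)
\end{equation}
shows that $q_0$ and $r$ have the same zeros near $[u]$. By \eqref{omitzero} and Lemma \ref{lemmacontact} we obtain
\begin{equation} \label{contact}
S(u,\cdot)=\lambda_u H(\cdot,u) \qquad \mbox{with } \lambda_u\neq 0 .
\end{equation}

{\em Step 2. The radial derivatives along $F$ lie in a half-plane.}
Properties \eqref{omitzero} and \eqref{contact} do not refer to a centre, so we are free to choose a new one.
Given a centre $e$ we write $r(z):=r([e+z])$ and regard $F$ as a set of unit vectors in $e^\perp$.
For $w\in F$ we have $H(w,e+w)=-1$, so \eqref{localroot} and \eqref{contact} give
\begin{equation} \label{kappa}
\kappa(w) := \frac{d}{d\zeta}\, r(\zeta w)\Big|_{\zeta=1}
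= -\frac{2S(e+w,w)}{q_1(e+w)} = \frac{2\lambda_{e+w}}{q_1(e+w)} \neq 0 .
\end{equation}
We claim that for a suitable centre there exists $\tau\in\C^*$ such that
\begin{equation} \label{halfplane}
\mathrm{Re}\,\frac{\tau}{\kappa(w)}>0 \qquad \forall\ w\in F .
\end{equation}
This is clear if $F$ is a single point. Otherwise let $[u]\neq[u']$ be two points of $F$. The form $H$ has no totally isotropic plane,
so $H(u,u')\neq 0$, and after rescaling $H(u,u')=2$. Then $e:=(u+u')/2$ is a centre.
Since $S$ is symmetric, \eqref{contact} yields $\lambda_u=\lambda_{u'}=:\lambda$, hence $S(e,\cdot)=\lambda H(\cdot,e)$.
For any $w\in F$ we have $H(e,e+w)=1$, and therefore
\[
\lambda_{e+w} = S(e+w,e) = \lambda H(e+w,e) = \lambda .
\]
Applying the symmetry of $S$ once more we get $H(e+w,e+w')=H(e+w',e+w)$ for all $w,w'\in F$.
Thus $\langle w,w'\rangle$ is real for all $w,w' \in F$.

Define a function $\delta$ on the closed unit ball by
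\[
\delta := q_1+2q_2r \quad \mbox{where } r\neq\infty, \qquad\quad \delta := -q_1-2q_0/r \quad \mbox{where } r\neq 0,
\]
the forms $q_i$ being evaluated at $e+z$. Since $r$ is a root of $f$, the two expressions agree where both are defined, and
$\delta^2=\Delta$. So $\delta$ is continuous and has no zero. Let $\vartheta$ be a continuous determination of its argument.
Lemma \ref{lemmaargument}, applied to the polynomial $\Delta(e+z)$ and to $\theta=2\vartheta$, gives
\[
|\vartheta(w)-\vartheta(w')|<\pi \qquad \forall\ w,w'\in F .
\]
As $F$ is compact, $\vartheta(F)$ is contained in an interval of length less than $\pi$. On $F$ we have $\delta=q_1$, so
$1/\kappa=\delta/(2\lambda)$ by \eqref{kappa}. This proves \eqref{halfplane}.

{\em Step 3. Conclusion.}
Since $r$ is surjective, there are points $z_k$ with $|z_k|\leq 1$ and $r(z_k)=\tau/k$ for all integers $k \geq 1$.
Along a subsequence they converge to a point $w\in F$. The holomorphic function $(\zeta,z)\mapsto r(\zeta z)$ vanishes at $(1,w)$,
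and its derivative with respect to $\zeta$ at this point is $\kappa(w)\neq 0$. By the implicit function theorem there are
$\zeta_k\rightarrow 1$ such that $r(\zeta_kz_k)=0$. We have
\[
-\frac{\tau}{k} = r(\zeta_kz_k)-r(z_k) = (\zeta_k-1)(\kappa(w)+o(1)),
\]
so
\[
\zeta_k = 1-\frac{1}{k}\left(\frac{\tau}{\kappa(w)}+o(1)\right).
\]
By \eqref{halfplane} we get $|\zeta_k|<1$ for large $k$. Then $\zeta_kz_k$ is a zero of $r$ in $\BB^\circ$,
which contradicts \eqref{omitzero}.
\end{proof}

\section{States outside the W class}

From now on $V=A\otimes B\otimes C$. Given a non-zero vector $\varphi\in B\otimes C$, we denote by
\[
\pi_\varphi : V \rightarrow A\otimes\varphi^\perp \simeq \C^2\otimes\C^3
\]
the tensor product of the identity of $A$ with the orthogonal projection onto $\varphi^\perp \subset B \otimes C$.

\begin{proposition} \label{propositionprojection}
Let $\BB\subset\PP(V)$ be a ball on which $\Det$ does not vanish. Then there are non-zero vectors $\beta\in B$ and $\gamma\in C$ such that
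the tensor $\pi_{\beta\otimes\gamma}(\psi)$ has rank two for every $[\psi]\in\BB$.
\end{proposition}

\begin{proof}
Since $\BB$ is simply connected, the two roots of $f_A(\cdot,\psi)$ are given by continuous maps $x_1,x_2:\BB\rightarrow\PP(A^*)$.
In the corresponding decomposition \eqref{normalform} the matrix $\psi(x_i)$ is a non-zero multiple of $b_i\otimes c_i$. So we obtain
continuous maps
\[
[b_i]:\BB\rightarrow\PP(B), \qquad [c_i]:\BB\rightarrow\PP(C).
\]
By \eqref{normalform} we have
\[
f_B(y,\psi) = y(b_1)\,y(b_2)\det(a_1,a_2)\det(c_1,c_2).
\]
Hence $f_B(\cdot,\psi)$ has two distinct roots, one of which is the annihilator of $b_1$.
By Proposition \ref{propositionomit} the map $[b_1]$ omits a point $[\beta]\in\PP(B)$.
The same argument applied to $f_C$ shows that the map $[c_2]$ omits a point $[\gamma]\in\PP(C)$.

Let $[\psi]\in\BB$. The plane $\psi(A^*)\subset B\otimes C$ contains exactly two lines of decomposable tensors, spanned by
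$b_1\otimes c_1$ and $b_2\otimes c_2$. The vector $\beta\otimes\gamma$ is not on the first line because $[\beta]\neq[b_1]$,
and it is not on the second because $[\gamma]\neq[c_2]$. So $\beta\otimes\gamma\notin\psi(A^*)$, and the projection with kernel
$\C\,\beta\otimes\gamma$ is injective on this plane.
\end{proof}

The link between balls and states is a dimension count, analogous to the fact that every plane in $\C^2\otimes\C^2$ contains a
product vector \cite{STV98}.

\begin{lemma} \label{lemmasignature}
Let $\rho$ be a state that is not in $\sW$. Then there is a Hermitian operator $H$ with one positive and seven negative eigenvalues
such that $\tr(H\rho)>0$ and $\Det$ does not vanish on the ball defined by $H$.
\end{lemma}

\begin{proof}
Since $\sW$ is compact and convex, there are a Hermitian operator $H_0$ and a real number $h$ such that
\[
\tr(H_0\rho) > h > \max_{\sigma\in\sW}\tr(H_0\sigma).
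\]
We can choose $h$ not to be an eigenvalue of $H_0$. Then $H:=H_0-h\,\mathrm{Id}$ is invertible, $\tr(H\rho)>0$, and $H(\psi)<0$ for
all $\psi\neq 0$ with $\Det\psi=0$. In particular $H$ has a positive eigenvalue. If it had two, counted with multiplicity, it would be
positive definite on a plane. But the quartic form $\Det$ has a non-trivial zero on every plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremW}]
By \eqref{normalform} the set $\sW$ is invariant under permutations of the qubits, so we may suppose that $\rho^{T_A}$ is positive.
Assume that $\rho\notin\sW$. Let $H$ be as in Lemma \ref{lemmasignature}, and let $\pi=\pi_{\beta\otimes\gamma}$ be the projection
that Proposition \ref{propositionprojection} associates to its ball. Then
\[
(*) \qquad H(\psi)\leq 0 \quad \mbox{whenever $\pi(\psi)$ has rank at most one.}
\]
The operator $\pi\rho\pi^\dagger$ is positive, and so is its partial transpose $\pi\rho^{T_A}\pi^\dagger$.
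By Theorem \ref{theoremhorodecki} we can write
\[
\pi\rho\pi^\dagger=\sum_{j=1}^N P_{\chi_j},
\]
where the $\chi_j$ have rank at most one. Adding zero vectors if necessary, we can also write $\rho=\sum_{k=1}^N P_{\psi_k}$.
The families $(\chi_j)$ and $(\pi(\psi_k))$ decompose the same positive operator, so there is a unitary matrix $(U_{jk})$ such that
$\chi_j=\sum_k U_{jk}\,\pi(\psi_k)$ \cite{HJW93}. Set $\psi_j':=\sum_k U_{jk}\psi_k$. Then $\rho=\sum_j P_{\psi_j'}$ and
$\pi(\psi_j')=\chi_j$, so $(*)$ gives
\[
\tr(H\rho)=\sum_{j=1}^N H(\psi_j')\leq 0,
\]
a contradiction.
\end{proof}

Following \cite{JMG11}, a PPT mixture is a convex combination of states each of which has at least one positive partial transpose.

\begin{corollary} \label{corollarywitness}
a) Every PPT mixture of three qubits lies in $\sW$.

b) Let $K$ be a Hermitian operator such that $\tr(K\sigma)\geq 0$ for all $\sigma\in\sW$. Then for each $X\in\{A,B,C\}$ there are
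positive operators $P$ and $Q$ such that $K=P+Q^{T_X}$.
\end{corollary}

\begin{proof}
Statement a) follows from Theorem \ref{theoremW} because $\sW$ is convex. For b) note that the operators $P+Q^{T_X}$ form a convex cone.
It is closed, since $\tr(P+Q^{T_X})$ bounds both $P$ and $Q$. Its dual cone consists of the positive operators $\rho$ with $\rho^{T_X}$
positive. By Theorem \ref{theoremW} we have $\tr(K\rho) \geq 0$ for all such $\rho$, and we conclude by biduality.
\end{proof}

\begin{remark}
A state on $\C^2\otimes\C^n$ whose partial transpose is not positive is distillable \cite{DCLB00}. Thus a state outside $\sW$ is
distillable across each of the three bipartitions. Here two of the parties act jointly; we make no claim about
distillation by three separated parties.
\end{remark}

\section{Examples}

In this section the indices $j,k,l$ run through $\Z/3\Z$. We number the qubits $0,1,2$ and set
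\[
\begin{array}{lll}
e_0:=\ket{100}, & e_1:=\ket{010}, & e_2:=\ket{001}, \\
\bar e_0:=\ket{011}, & \bar e_1:=\ket{101}, & \bar e_2:=\ket{110},
\end{array}
\]
so that $u_k=\sum_j\omega^{jk}e_j$ and $v_l=\sum_j\omega^{jl}\bar e_j$.

\subsection{An inequality for biseparable states}

G\"uhne and Seevinck \cite{GS10} bound the entry $\bra{000}\rho\ket{111}$ of a biseparable state by combining one quadratic equation
of the biproducts with the Cauchy--Schwarz inequality. Their bound holds for all PPT mixtures, so it cannot detect the states we are looking for.
We follow the same pattern but use two quadratic equations.

\begin{proposition} \label{propositioninequality}
Let $\rho$ be a positive multiple of a biseparable state of three qubits, and set
\[
m_k:=\tfrac19\bra{u_k}\rho\ket{u_k}, \qquad n_l:=\tfrac19\bra{v_l}\rho\ket{v_l}.
\]
Then
\[
|\bra{000}\rho\ket{111}| \ \leq \sum_{k+l=0}\sqrt{m_kn_l}\ +\ 2\sum_{k+l=1}\sqrt{m_kn_l}.
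\]
\end{proposition}

\begin{proof}
Write a vector $\psi \in V$ as
\[
\psi=\psi_{000}\ket{000}+\psi_{111}\ket{111}+\sum_k\xi_ku_k+\sum_l\eta_lv_l,
\]
and denote by $z_j$ the product of the coefficients of $e_j$ and $\bar e_j$ in $\psi$. Then
\[
z_j=\sum_{k,l}\omega^{j(k+l)}\xi_k\eta_l .
\]
Suppose that $\psi=(\alpha_0\ket{0}+\alpha_1\ket{1})\otimes\sum_{b,c}\varphi_{bc}\ket{bc}$ is decomposable for $A|BC$. Then
\[
\psi_{000}\psi_{111}=\alpha_0\alpha_1\varphi_{00}\varphi_{11}=z_0, \qquad
z_1=\alpha_0\alpha_1\varphi_{01}\varphi_{10}=z_2 .
\]
The number $1+(\omega^{j}-\omega^{2j})/(\omega-\omega^2)$ equals $1,2,0$ for $j=0,1,2$ respectively, so
\[
\psi_{000}\psi_{111}=z_0+\frac{z_1-z_2}{\omega-\omega^2}=\sum_{k+l=0}\xi_k\eta_l+2\sum_{k+l=1}\xi_k\eta_l .
\]
Consequently
\[
(*) \qquad |\psi_{000}|\,|\psi_{111}|\leq\sum_{k+l=0}|\xi_k||\eta_l|+2\sum_{k+l=1}|\xi_k||\eta_l| .
\]
A cyclic permutation of the qubits fixes $\ket{000}$ and $\ket{111}$ and multiplies each $u_k$ and $v_l$ by a root of unity.
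Hence $(*)$ holds for all biproducts.

Let now $\rho=\sum_\nu P_{\psi^\nu}$, where the $\psi^\nu$ are biproducts. The six vectors $u_k,v_l$ are pairwise orthogonal of squared norm three,
so $m_k=\sum_\nu|\xi_k^\nu|^2$ and $n_l=\sum_\nu|\eta_l^\nu|^2$. We have
$|\bra{000}\rho\ket{111}|\leq\sum_\nu|\psi^\nu_{000}||\psi^\nu_{111}|$, and
$\sum_\nu|\xi^\nu_k||\eta^\nu_l|\leq\sqrt{m_kn_l}$ by the Cauchy--Schwarz inequality. The statement follows by summing $(*)$ over $\nu$.
\end{proof}

The right hand side contains no term $\sqrt{m_1n_1}$, and it does not involve the diagonal entries of $\rho$ at $\ket{000}$ and $\ket{111}$.
The states below exploit these two facts.

\subsection{A family of fully PPT operators}

For real numbers $s>0$ and $p\geq s+1$ consider the positive operator
\[
\rho_{s,p}:=s(P_{u_1}+P_{v_1})+P_{u_2}+P_{v_2}+(s+1)P_g+(p-s-1)(P_{\ket{000}}+P_{\ket{111}}).
\]

\begin{proposition} \label{propositionPPT}
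The operator $\rho_{s,p}$ is fully PPT if and only if $sp\geq s^3+1$.
\end{proposition}

\begin{proof}
Set $\rho:=\rho_{s,p}$, $d:=s+1$ and $\mu:=s\omega+\omega^2$, so that
\[
\mathrm{Re}\,\mu=-d/2, \qquad |\mu|^2=s^2-s+1, \qquad d^2-|\mu|^2=3s.
\]
Up to Hermitian symmetry the non-zero entries of $\rho$ are
\begin{gather*}
\bra{000}\rho\ket{000}=\bra{111}\rho\ket{111}=p, \qquad \bra{000}\rho\ket{111}=d, \\
\bra{e_j}\rho\ket{e_j}=\bra{\bar e_j}\rho\ket{\bar e_j}=d, \qquad
\bra{e_{j+1}}\rho\ket{e_j}=\bra{\bar e_{j+1}}\rho\ket{\bar e_j}=\mu .
\end{gather*}
Since $\rho$ is invariant under cyclic permutations of the qubits, it is enough to consider $\rho^{T_A}$.
This operator is block diagonal for the partition of the basis into
\[
(\ket{100},\ket{011}), \qquad (\ket{000},\ket{110},\ket{101}), \qquad (\ket{111},\ket{001},\ket{010}).
\]
All four entries of the first block are equal to $d$, so it is positive. The other two blocks are both equal to
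\[
T:=\begin{pmatrix} p&\bar\mu&\mu\\ \mu&d&\mu\\ \bar\mu&\bar\mu&d \end{pmatrix}.
\]
The lower right $2\times2$ block of $T$ is positive definite, its determinant being $3s$. Thus $T$ is positive if and only if
\[
\det T=3sp-2d|\mu|^2+2|\mu|^2\,\mathrm{Re}\,\mu=3(sp-d|\mu|^2)=3(sp-s^3-1)
\]
is non-negative.
\end{proof}

\begin{corollary} \label{corollaryfamily}
If $s>3+2\sqrt2$ and $p\geq s^2+1/s$, then the state $\rho_{s,p}/\tr\rho_{s,p}$ is fully PPT and genuinely entangled.
\end{corollary}

\begin{proof}
We have $p \geq s+1$, and the state is fully PPT by Proposition \ref{propositionPPT}. For $\rho_{s,p}$ one has
\[
(m_0,m_1,m_2)=(n_0,n_1,n_2)=(0,s,1).
\]
If the state were biseparable, Proposition \ref{propositioninequality} would give $s+1\leq 2\sqrt s+2$,
i.e. $s\leq 3+2\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{theoremGME}}

The state in a) is $\rho:=\rho_{9,82}/224$. Its image is spanned by the six orthogonal vectors
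$u_1,u_2,v_1,v_2,\ket{000},\ket{111}$. Since $9>3+2\sqrt2$ and $82\geq 81+1/9$, it is fully PPT and genuinely entangled by
Corollary \ref{corollaryfamily}.

For b) embed $\C^2$ in $\C^{d_i}$ as the span of the first two basis vectors, and regard $\rho$ as a state on the larger space.
It is still fully PPT. It is still genuinely entangled, because in any decomposition $\rho=\sum P_\psi$ the vectors $\psi$ lie in the
image of $\rho$, hence in $\C^2\otimes\C^2\otimes\C^2$. The biseparable states form a closed set, so for small $\varepsilon>0$ the state
\[
(1-\varepsilon)\rho+\frac{\varepsilon}{d_1d_2d_3}\,\mathrm{Id}
\]
is genuinely entangled. This state and its three partial transposes are positive definite. All these conditions are open,
so they hold in a neighbourhood of it. \qed

\end{document}
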